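# The integral homology of spaces of maps from a Riemann surface to projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel and Salvatore computed the additive homology, with field coefficients, of the spaces of maps from the Riemann sphere to $\mathbb P^n$. We compute the integral cohomology of the space of continuous maps from a closed Riemann surface of any genus to $\mathbb P^n$, by an explicit complex of finite type. For $n\ge2$ we obtain closed formulas for all mod $p$ Betti numbers, and in positive genus we classify the components by their integral homology. In genus zero we determine the string product rings. The Kallel–Salvatore conjecture on these rings fails exactly when the characteristic is $3$ and $3\nmid n+1$.

## 1. Introduction

Throughout, $\Sigma$ is a closed connected Riemann surface of genus $g$, $n\ge1$, and $m=n+1$. We write $\mathrm{Map}_k$ and $\mathrm{Hol}_k$ for the spaces of unbased continuous and holomorphic maps $\Sigma\to\mathbb P^n$ of degree $k$. Divided powers are written $x^{[j]}$.

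### Previous results

For $g=0$, Kallel and Salvatore [KS, Theorem 1.5] computed the additive homology of both spaces over any field. They conjectured that their answer also gives the string product [KS, Remark 1.6]. For arbitrary $g$ they proved that the homology of $\mathrm{Map}_k$ over a field is that of $\mathrm{Map}_0$ or $\mathrm{Map}_1$, but computed neither. They announced a sequel exhibiting torsion of orders $k(n+1)$ and $n(n+1)$; to my knowledge it has not appeared.

Rational models are classical [H]. Møller [Mø] computed $H_{2n-1}$ for $g=0$, and Kallel and Milgram [KaM] studied based maps.

For $n=1$, McDuff's theorem [Mc] relates the problem to the unordered configuration spaces $\mathrm{Conf}_d(\Sigma)$. Their homology is known mod $2$ [BCT], rationally [DK], and integrally for the sphere [Sc]. At odd primes it is known for surfaces with one boundary component [BS]. For closed surfaces of positive genus, the best odd-primary results I know concern the torus: Napolitano's cellular computations for $d\le6$ [N], the absence of $p$-torsion for $d<2p$, and its presence for $d=2p$ when $p\ge5$ [CZ, IR].

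### New results

Let
$$G=\Lambda[e_1,\dots,e_{2g}]\otimes\Gamma[\alpha_1,\dots,\alpha_{2g}]$$
be the tensor product of an exterior and a divided power algebra over $\mathbb Z$. Define a derivation by $\delta e_i=0$ and $\delta\alpha_i^{[s]}=e_i\alpha_i^{[s-1]}$. Then $(G,\delta)$ is the standard resolution of $\mathbb Z$ over the exterior algebra. Put
$$\theta=\sum_{i=1}^g e_{2i-1}e_{2i},\qquad \Theta=mn\,t^{n-1}\theta.$$
The elements $\Theta^{[j]}=\Theta^j/j!$ are integral.

Let $\mathcal C$ be the free abelian group on the symbols $y[j_1|\cdots|j_r]$. Here $y$ is a basis monomial of $\mathbb Z[t]/(t^m)\otimes G$, $r\ge0$, and the letters $j_i$ are positive integers. Degree and weight are additive, with these values:

| | $t$ | $e_i$ | $\alpha_i^{[s]}$ | letter $j$ |
|---|---|---|---|---|
| degree | $2$ | $1$ | $2ns$ | $2nj-1$ |
| weight | $1$ | $1$ | $ms$ | $mj$ |

Thus $\mathcal C$ has finite rank in each degree. For $d\in\mathbb Z$ and a symbol of weight $w$, set
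$$\begin{aligned}
\partial_d\big(y[j_1|\cdots|j_r]\big)={}&m\,t^n\delta(y)[j_1|\cdots|j_r]\\
&+(-1)^{|y|}\big(\Theta^{[j_1]}+m(d+1-w)\,t^n\Theta^{[j_1-1]}\big)y[j_2|\cdots|j_r]\\
&+(-1)^{|y|}\sum_{i=1}^{r-1}(-1)^i\binom{j_i+j_{i+1}}{j_i}y[j_1|\cdots|j_i+j_{i+1}|\cdots|j_r].
\end{aligned}$$
The last two lines are absent if $r=0$.

Let $W_d$ be the space of effective divisors of degree $d$ on $\Sigma$ with all multiplicities at most $n$. For $n=1$ it is $\mathrm{Conf}_d(\Sigma)$.

**Theorem A.** *We have $\partial_d^2=0$. Let $M$ be any abelian group.*

1. *For all $g\ge0$, $n\ge1$ and $k\in\mathbb Z$,*
$$H^*(\mathrm{Map}_k;M)\cong H^*\big(\mathcal C\otimes M,\ \partial_{k-n(g-1)}\big).$$
2. *For all $d\ge0$, $H^*(W_d;M)\cong H^*(\mathcal C_{\le d}\otimes M,\partial_d)$, where $\mathcal C_{\le d}$ is spanned by the symbols of weight at most $d$.*

By Segal's theorem [Se], part 1 also computes $H^i(\mathrm{Hol}_k;M)$ for $i<(k-2g)(2n-1)$.

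**Theorem B.** *Let $g\ge1$ and $n\ge2$. Then $H_*(\mathrm{Map}_k;\mathbb Z)\cong H_*(\mathrm{Map}_l;\mathbb Z)$ if and only if $\gcd(k,n)=\gcd(l,n)$.*

To state the Betti numbers, fix a prime $p$ and put
$$v=q^{2n-1},\qquad G(q)=\frac{(1+q)^{2g}}{(1-q^{2n})^{2g}},\qquad T(q)=\prod_{i\ge1}\frac{1+q^{2np^i-1}}{1-q^{2np^i-2}}.$$
For $j\ge0$, let $b_{i,j}=\binom{2g+j}{i+j}\binom{i+j-1}{j}$ if $i\ge1$, and $b_{i,j}=0$ if $i\le0$. Let $\chi(a,e)$ be $1$ if $2p\mid a$ and $a\ge pe$, and $0$ otherwise. For $1\le i<g$ put
$$r_{i,j}=\sum_{s\ge0}\big(b_{i-2ps,j}-b_{i+2-2p(s+1),j}\big)+(-1)^j\big(\chi(i+j,j+1)-\chi(i+j+2,j+2)\big),$$
and for $i\ge g$ put
$$r_{i,j}=\sum_{s\ge0}\big(b_{i+2+2ps,j}-b_{i+2p(s+1),j}\big).$$

**Theorem C.** *Suppose that $n\ge2$, or $p=2$, or $p\ge g+3$. The mod $p$ Poincaré series of $\mathrm{Map}_k$ is*
$$T(q)\Big((1+v)(1+q^2+\dots+q^{2n})\,G(q)-(1+q)\,v\,R\Big),$$
*where $R$ is as follows.*

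* (a) *If $p\mid m$, then $R=0$.*
* (b) *If $p\nmid mn$ and $g\ge1$, then $R=G(q)+(1+q^{2n+1})\sum_{i\ge1,\,j\ge0}r_{i,j}q^{i+2nj}$.*
* (c) *In the remaining cases, $R=G(q)$ if $p\nmid k$. If $p\mid k$, then $R=G(q)-1$ for odd $p$, and $R=G(q)-1+v$ for $p=2$.*

**Corollary D.** *Let $g\ge1$ and $p\ge g+3$, and put $P_{\mathbb F}=\sum_{i,d}\dim H_i(\mathrm{Conf}_d(\Sigma);\mathbb F)\,q^iz^d$. Then*
$$P_{\mathbb F_p}=P_{\mathbb Q}\cdot\prod_{i\ge1}\frac{1+q^{2p^i-1}z^{2p^i}}{1-q^{2p^i-2}z^{2p^i}}.$$
*In particular, $H_*(\mathrm{Conf}_d(\Sigma);\mathbb Z)$ has $p$-torsion if and only if $d\ge2p$.*

Now let $g=0$ and work over a field of characteristic $p\ge0$. Let $\mathbb H=H_{*+2n}$ be the string product ring of $\coprod_k\mathrm{Map}_k$ or of $\coprod_k\mathrm{Hol}_k$. By [KS], its associated graded ring is
$$E^\infty=H\big(H_*(\text{based maps})[c]/(c^{n+1}),\ d_{2n}\big),\qquad d_{2n}\iota=m\,uc^n .$$
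The generators are recalled in §6. The conjecture of [KS] is that $\mathbb H\cong E^\infty$ as algebras.

**Theorem E.** *The following hold in both the continuous and the holomorphic case.*

1. *$\mathbb H\cong E^\infty$ as graded algebras if and only if $p\ne3$ or $3\mid m$.*
2. *Let $p=3$, and let $y_j\in\mathbb H_{2n-1}$ be the class detected by $\iota^{j-1}u$. The only multiplicative extension is*
$$y_jy_l=\pm\, m(l-j)\,\iota^{j+l-3}c^n\,\beta Qu,$$
*with a sign independent of $j$ and $l$.*
3. *In a component of degree $k\ge1$, the $p$-primary torsion of the integral homology is killed by $p$, for every prime $p$, except in $H_{2n-1}=\mathbb Z/mk$. Hence the field calculations of [KS] determine the integral homology.*

Theorem A is additive only. For $n=1$ and $3\le p\le g+2$ it applies, but I do not give a closed formula for the Betti numbers.

The bar construction in §2 follows Randal-Williams and Ho [RW], who prove its formality over $\mathbb Q$. Related Tor descriptions appear in [KaM, BS]. The main observation here is that, for a surface, Cartan's divided powers make the formality argument work over $\mathbb Z$.

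## 2. Divisors of bounded multiplicity

Regard $V=H_*(\Sigma;\mathbb Z)$ as a complex with zero differential. It has a basis consisting of the point class $t$, a symplectic basis $e_1,\dots,e_{2g}$, and the fundamental class $\omega$. Choose the $e_i$ so that the diagonal satisfies
$$\Delta_*\omega=\omega\otimes t+t\otimes\omega+\sum_i(e_{2i-1}\otimes e_{2i}-e_{2i}\otimes e_{2i-1}).\tag{1}$$
Let
$$F=\mathbb Z[t]\otimes\Lambda[e_1,\dots,e_{2g}]\otimes\Gamma[\omega],$$
with zero differential and with $V$ in weight one. We use homological degrees until the end of this section.

Write $N$ for normalized chains. For a simplicial commutative ring $A$, the shuffle product makes $NA$ a graded-commutative differential graded algebra (dga).

**Lemma 1.** *Suppose that $A$ is levelwise free abelian. Every chain map $f\colon V\to NA$ extends uniquely to a dga map $\hat f\colon F\to NA$. If $A=\mathrm{Sym}(L)$ for a levelwise free simplicial abelian group $L$, and $f\colon V\to NL$ is a quasi-isomorphism, then $\hat f$ is a quasi-isomorphism.*

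*Proof.* The dga $NA$ is torsion-free, so its odd elements square to zero. For $z\in N_2A$, the shuffle formula writes $z^j$ as a sum over the ordered partitions of a $2j$-element set into pairs. The symmetric group permutes the pairs freely. This preserves the signs, because the blocks have even size, and it preserves the terms, because $A$ is commutative. So $z^j$ is uniquely divisible by $j!$. Existence and uniqueness of $\hat f$ follow from torsion-freeness.

For the second assertion, $f$ is a chain homotopy equivalence. Under the Dold–Kan correspondence it becomes a simplicial homotopy equivalence, which the levelwise functor $\mathrm{Sym}$ preserves. Also $\mathrm{Sym}$ takes sums to tensor products. By Eilenberg–Zilber and Künneth, it therefore suffices to treat one generator of degree $i=0,1,2$.

The case $i=0$ is clear. For $i=1,2$, the $j$th symmetric power computes $H_*(SP^jS^i,SP^{j-1}S^i)$, where $SP^j$ is the symmetric product. For $i=1$ this vanishes when $j\ge2$, since $S^1\to SP^jS^1$ is a homotopy equivalence. For $i=2$ it is $H_*(\mathbb P^j,\mathbb P^{j-1})$. This group is generated by $\omega^j/j!$, since $(S^2)^j\to\mathbb P^j$ has degree $j!$. ∎

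Choose a finite simplicial set $X$ with $|X|\cong\Sigma$, and let
$$A=\mathrm{Sym}(\mathbb ZX)=\bigoplus_d\mathbb Z[SP^dX],$$
with weight $d$ on the $d$th summand. Let $\psi\colon A\to A$ be the ring map sending each simplex $x$ of $X$ to $x^m$. Let $I$ be the ideal generated by these powers.

In weight $d$, the ideal $I$ is spanned by a simplicial subset whose realization is $SP^d\Sigma\setminus W_d$. Since $SP^d\Sigma$ is a closed oriented $2d$-manifold, Lefschetz duality gives
$$H^i(W_d;M)\cong H_{2d-i}\big(N(A/I)_{\text{weight }d}\otimes M\big).\tag{2}$$

For a dga map $f\colon P\to P'$ with augmented source, write $\mathrm{Bar}(f)$ for the two-sided bar construction $B(P',P,\mathbb Z)$. Our augmentations kill positive weights. We multiply weights in the source by $m$, so that all maps below preserve weight.

In each simplicial level, $A$ is a polynomial ring and is free over the subring $\psi(A)$. So the levelwise bar construction resolves $A/I$. By Eilenberg–Zilber,
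$$\mathrm{Bar}(N\psi)\simeq N(A/I).\tag{3}$$

Choose cycles representing the basis of $V$. Lemma 1 gives a quasi-isomorphism $\rho\colon F\to NA$. Let $\phi\colon F\to F$ be the map induced by $\psi$ on homology. On $V$ it is induced by the diagonal $\Sigma\to\Sigma^m\to SP^m\Sigma$. The $e_i$ are primitive, and iterating (1) gives
$$\phi(t)=t^m,\qquad \phi(e_i)=mt^ne_i,\qquad \phi(\omega)=mt^n\omega+\Theta.\tag{4}$$

**Proposition 2.** *$\mathrm{Bar}(N\psi)$ and $\mathrm{Bar}(\phi)$ are connected by weight-preserving quasi-isomorphisms.*

*Proof.* The restrictions of $N\psi\circ\rho$ and $\rho\circ\phi$ to $V$ agree on homology. Since $V$ is free with zero differential, they are chain homotopic within weight $m$.

Let $L$ be the simplicial abelian group corresponding to the cylinder of the complex $V$. The homotopy defines a map of simplicial rings $\eta\colon\mathrm{Sym}(L)\to A$. By Lemma 1, the two ends of the cylinder give quasi-isomorphisms $\rho_0,\rho_1\colon F\to N\mathrm{Sym}(L)$. The uniqueness in that lemma gives the strict equalities
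$$N\eta\circ\rho_0=N\psi\circ\rho,\qquad N\eta\circ\rho_1=\rho\circ\phi.$$
All these dgas are nonnegatively graded and free over $\mathbb Z$. We therefore have quasi-isomorphisms
$$\mathrm{Bar}(N\psi)\leftarrow\mathrm{Bar}(N\psi\circ\rho)\to\mathrm{Bar}(N\eta)\leftarrow\mathrm{Bar}(\rho\circ\phi)\leftarrow\mathrm{Bar}(\phi).\qquad∎$$

*Proof of Theorem A(2).* We compute $\mathrm{Bar}(\phi)\simeq F\otimes^{\mathbf L}_F\mathbb Z$ by resolving $\mathbb Z$ over each tensor factor of the source.

Since $t^m$ is not a zero divisor in $F$, the polynomial factor replaces $F$ by $F/(t^m)$. Using the resolution $G$ for the exterior factor then gives
$$K=\mathbb Z[t]/(t^m)\otimes G\otimes\Gamma[\omega],\qquad\text{with differential } mt^n\delta .$$
Denote the remaining divided power factor of the source by $\Gamma'$. By (4) and the inequality $2n\ge m$, its $j$th divided power acts on $K$ by
$$U_j=\Theta^{[j]}+mt^n\omega\,\Theta^{[j-1]}.\tag{5}$$
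Together with (3) and Proposition 2, this gives
$$N(A/I)\simeq K\otimes^{\mathbf L}_{\Gamma'}\mathbb Z.\tag{6}$$
These complexes are free and bounded below, so (6) persists with any coefficients.

Use the normalized bar resolution over $\Gamma'$. The weight $d$ part of the right side of (6) has basis $\omega^{[d-w]}\xi$, where $\xi$ runs over the symbols of $\mathcal C$ of weight $w\le d$. We have
$$\omega\cdot\omega^{[d-w]}=(d+1-w)\,\omega^{[d+1-w]},$$
so the differential is exactly $\partial_d$.

The homological degrees of $t,e_i,\omega,\alpha_i$ and the letter $j$ are $0,1,2,2$ and $2j+1$. Twice the weight minus the homological degree is the degree in our table, and is $0$ for $\omega$. Now (2) proves part 2.

Finally, each matrix entry of $\partial_d^2$ is a polynomial in $d$ that vanishes for all large $d$. Hence $\partial_d^2=0$ for every integer $d$. ∎

## 3. Passage to mapping spaces

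We use the following scanning theorem. It is due to McDuff [Mc] for $n=1$. For general $n$ see Kallel [K] and, for closed manifolds, Kupers and Miller [KuM, Theorem 5.7 and §6].

> Let $\mathcal E\to\Sigma$ be the bundle with fibre $SP^n(T_x\Sigma\cup\{\infty\})$. The scanning map from $W_d$ to the corresponding component of the space of sections of $\mathcal E$ is an integral homology isomorphism in a range of degrees tending to infinity with $d$.

Scanning records the part of a divisor lying in a small disc about $x$. Radial expansion identifies the space of such local divisors, modulo the boundary of the disc, with the stated fibre up to homotopy.

**Lemma 3.** *This component is homeomorphic to $\mathrm{Map}_{d+n(g-1)}$.*

*Proof.* Taking roots identifies $\mathcal E$ with the projectivization of the bundle
$$P=\bigoplus_{j=0}^n(T^*\Sigma)^{\otimes j}$$
of polynomials of degree at most $n$ on the tangent lines. This bundle has rank $m$ and degree $mn(g-1)$. Complex vector bundles on $\Sigma$ are classified topologically by rank and degree. So $P\cong\mathcal L^{\oplus m}$ with $\deg\mathcal L=n(g-1)$, and $\mathcal E$ is trivial.

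A section of $\mathcal E$ is a line subbundle $\ell\subset P$. It corresponds to a map of degree $\deg\mathcal L-\deg\ell$. Scan a divisor consisting of $d$ distinct points. Evaluation at the origin gives a map $\ell\to\mathbb C$ that vanishes exactly at those points. Near such a point $a$ the polynomial is $\zeta-(a-x)$, up to radial rescaling, so the zero has index $+1$. Hence $\deg\ell=-d$. ∎

The next lemma is the periodicity argument of [KS], with coefficients $\mathbb Z/a$.

**Lemma 4.** *For $a\ge1$, $H_*(\mathrm{Map}_k;\mathbb Z/a)\cong H_*(\mathrm{Map}_{k+a};\mathbb Z/a)$.*

*Proof.* By [KS, Theorem 1.1 and Corollary 3.4], the homology of $\coprod_k\mathrm{Map}_k$ is a module over the string ring of $\mathrm{Map}(S^2,\mathbb P^n)$, and degrees of maps add. That ring has a multiplicative spectral sequence with finitely many columns [KS, Proposition 6.1].

Let $\iota\in H_0(\Omega^2_1\mathbb P^n)$ be the point class. The components of $\Omega^2\mathbb P^n$ are $(2n-2)$-connected, so only $d_{2n}$ can be nonzero on a power of $\iota$. By the Leibniz rule, $\iota^{a}$ and $\iota^{-a}$ survive mod $a$. The product of their lifts is $1$ plus a nilpotent element. So a lift of $\iota^a$ is a unit, and multiplication by it is the required isomorphism. ∎

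*Proof of Theorem A(1).* Put $d=k-n(g-1)$, and fix $i$ and $a$. Cohomology mod $a$ is dual to homology mod $a$. For large $s$, Lemma 4, scanning and part 2 give
$$H^i(\mathrm{Map}_k;\mathbb Z/a)\cong H^i(\mathrm{Map}_{k+sa};\mathbb Z/a)\cong H^i(W_{d+sa};\mathbb Z/a)\cong H^i(\mathcal C/a,\partial_{d+sa}).$$
The last step uses that $\mathcal C$ has finite rank in each degree. Moreover $\partial_{d+sa}\equiv\partial_d\pmod a$.

Thus $\mathrm{Map}_k$ and the chain complex dual to $(\mathcal C,\partial_d)$ have isomorphic mod $a$ homology for every $a$. Both have finitely generated integral homology in each degree, since $\mathrm{Map}_k$ is nilpotent of finite type [HMR]. For either of them,
$$|H_i(-;\mathbb Z/a)|=|H_i/aH_i|\cdot|\mathrm{Tor}(H_{i-1},\mathbb Z/a)|.$$
A finitely generated abelian group $H$ is determined by the orders $|H/aH|$. By induction on $i$, the integral homology groups agree. The universal coefficient theorem finishes the proof. ∎

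## 4. Dependence on the degree

**Proposition 5.** *If $g\ge1$ and $n\ge2$, the complexes $(\mathcal C,\partial_d)$ and $(\mathcal C,\partial_{d+n})$ are isomorphic.*

*Proof.* Let $\mathsf b$ be the operator in the third line of the definition of $\partial_d$. Let $\kappa_j$ send $y[j|j_2|\cdots]$ to $(-1)^{|y|}y[j_2|\cdots]$, and kill all symbols whose word does not begin with $j$. Put $\kappa=\kappa_1$. Let $\nu$ multiply a symbol of weight $w$ by $d+1-w$. Since $n\ge2$,
$$\partial_d=\partial'+mt^n(\delta+\kappa\nu),\qquad \partial'=\mathsf b+\sum_{j\ge1}\Theta^{[j]}\kappa_j .$$
Directly from the definitions,
$$\mathsf b\kappa_j+\kappa_j\mathsf b=-\sum_{0<a<j}\binom ja\kappa_a\kappa_{j-a}.\tag{7}$$

Choose a homogeneous contraction $h$ of $G$, so that $\delta h+h\delta=1-\epsilon$, where $\epsilon$ is the projection onto $\mathbb Z\cdot1$. Extend $h$ and $\epsilon$ to $\mathcal C$, linearly over $t$. Both $h$ and $\delta$ anticommute with $\mathsf b$ and with the $\kappa_j$. Put
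$$\sigma_j=\frac n{j!}\sum_{a=0}^{j-1}\Theta^a h\,\Theta^{j-1-a},\qquad \sigma=\sum_{j\ge1}\sigma_j\kappa_j.$$
These operators are integral. Indeed $mn$ is even, $\sigma_3=0$ unless $n=2$ (when $mn=6$), and $\sigma_j=0$ for $j\ge4$.

We have
$$\binom{a+b}{a}\sigma_{a+b}=\Theta^{[a]}\sigma_b+\sigma_a\Theta^{[b]}.$$
With (7), this says that $\sigma$ commutes with $\partial'$. The operator $\sigma$ has degree zero and shortens words, so $1+\sigma$ is invertible. Since $\sigma\equiv nh\kappa\pmod t$,
$$\begin{aligned}(1+\sigma)^{-1}\partial_d(1+\sigma)&=\partial'+mt^n(1+nh\kappa)^{-1}(\delta+\kappa\nu)(1+nh\kappa)\\&=\partial_d+mn\,t^n\big((1-\epsilon)\kappa+f\kappa^2\big).\end{aligned}$$
Here we have moved two factors $\kappa$ to the right in each remaining term, using $\kappa\nu=(\nu-m)\kappa$. The resulting operator $f$ is odd and is a locally finite sum of words in $h,\delta,\nu,\kappa$. It therefore anticommutes with $\mathsf b$.

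By (7), the commutator $[\mathsf b,f\kappa_2]$ equals $2f\kappa^2$. Every term of the differential other than $\mathsf b$ is divisible by $t$. So conjugating in the same way by $1-\frac{mn}2t^nf\kappa_2$ removes the last term. We are left with
$$\partial''=\partial_d+mn\,t^n(1-\epsilon)\kappa.$$

Finally, let $\lambda$ send $t^{n-1}e_1e_2[J]$ to $t^n[J]$ for each word $J$, and kill the other symbols. Then $\lambda^2=0$, $\lambda$ commutes with $\mathsf b$, and
$$(\partial''-\mathsf b)\lambda=0,\qquad \lambda(\partial''-\mathsf b)=\lambda\Theta\kappa=mn\,t^n\epsilon\kappa.$$
Hence $(1+\lambda)\partial''(1-\lambda)=\partial_d+mn\,t^n\kappa=\partial_{d+n}$. ∎

*Proof of Theorem B.* Suppose $\gcd(k,n)=\gcd(l,n)$, and fix a prime $p$. There is an integer $s>0$ prime to $p$ with $sk\equiv l\pmod n$. Raising coordinates to the $s$th power is a $p$-local equivalence of $\mathbb P^n$. It induces a $p$-local equivalence $\mathrm{Map}_k\to\mathrm{Map}_{sk}$ [HMR, Chapter II].

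By Theorem A and Proposition 5, $\mathrm{Map}_{sk}$ and $\mathrm{Map}_l$ have isomorphic homology. So the finitely generated groups $H_i(\mathrm{Map}_k)$ and $H_i(\mathrm{Map}_l)$ are isomorphic at every prime, and hence isomorphic.

For the converse, take $d=k-n(g-1)$. In degree $2n-1$, the differential is nonzero only on the symbol $[1]$, and
$$\partial_d[1]=mn\,t^{n-1}\theta+m(k-ng)\,t^n.$$
So the torsion of $H^{2n}(\mathrm{Map}_k;\mathbb Z)$ is cyclic of order $m\gcd(k,n)$. ∎

## 5. Betti numbers

In this section everything is reduced mod $p$. Let $B=\operatorname{im}\delta\subset G$. Let $B_j$ be its part of divided power degree $j$, and $B_j^i\subset B_j$ the part of exterior degree $i$.

Write $\Lambda$ for the exterior factor of $G$ and $\Gamma^j$ for the divided powers of degree $j$. Let $B_{-1}$ be $\mathbb F_p$, placed in exterior degree $1$. For $j\ge0$ there are $\theta$-linear exact sequences
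$$0\to B_j\to\Lambda\otimes\Gamma^j\to B_{j-1}\to0,\tag{8}$$
in which the surjection raises exterior degree by one. Induction on $j$ gives the usual hook formula $\dim B^i_j=b_{i,j}$.

**Lemma 6.** *For odd $p$ and $g,i\ge1$, the map $\theta\colon B_j^i\to B_j^{i+2}$ has rank $r_{i,j}$.*

*Proof.* For a graded module $M$ over $\mathbb F_p[\theta]/(\theta^p)$, consider the complex
$$\cdots\to M^{i+2-2p}\xrightarrow{\theta^{p-1}}M^i\xrightarrow{\ \theta\ }M^{i+2}\xrightarrow{\theta^{p-1}}M^{i+2p}\to\cdots$$
with $M^i$ in position $0$. Denote its cohomology in position $a$ by $H_i^a(M)$.

*Step 1: $H_i^a(\Lambda)=0$ unless $g\le i+pa\le g+p-2$.*

Write $J_l$ for a Jordan block of length $l$. The module $\Lambda$ is the tensor product of $g$ copies of $J_2\oplus J_1\oplus J_1$, with each block centred in degree $1$.

For $l<p$ we have $J_l\otimes J_2=J_{l+1}\oplus J_{l-1}$, and both summands are centred at the sum of the two centres. To see this, take $\theta=x+y$ on $\mathbb F_p[x,y]/(x^l,y^2)$. The element $1$ generates a block of maximal length $l+1$, which splits off, and the quotient is generated by $y$. Also $J_p\otimes J_2$ is free.

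So every nonfree block of $\Lambda$ runs from degree $g-e$ to degree $g+e$, for some $0\le e\le p-2$. Such a block contributes only when $i+pa=g+e$ for even $a$, or $i+pa=g+p-2-e$ for odd $a$. Free blocks contribute nothing.

*Step 2: $H_i^a(B_j)=0$ if $i+pa\ge g+p$.*

By Step 1, the long exact sequence of (8) gives an injection $H_i^a(B_j)\to H_{i-1}^{a+1}(B_{j+1})$. This increases $i+pa$ by $p-1$, so it can be iterated. Eventually the relevant exterior degree exceeds $2g$, and the group is zero.

*Step 3: the case $i+pa<g$.*

Now the long exact sequence gives $H_i^a(B_j)\cong H_{i+1}^{a-1}(B_{j-1})$. Iterating, we get $H_i^a(B_j)\cong H_{i+j+1}^{a-j-1}(B_{-1})$. This group has dimension one if, for some integer $s$,
$$i+j=2ps,\ \ a=j+1-2s\qquad\text{or}\qquad i+j+2=2ps,\ \ a=j+2-2s.$$
Otherwise it is zero.

If $i\ge g$, Step 2 shows that the complex of $B_j$ is exact in all positions $a\ge1$. The rank of $\theta$ on $B_j^i$ is then the alternating sum of the dimensions in those positions, which is $r_{i,j}$.

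If $i<g$, Step 3 applies in all positions $a\le0$. The rank is the alternating sum of the dimensions in those positions, minus $\sum_{a\le0}(-1)^a\dim H^a_i(B_j)$. This is again $r_{i,j}$. ∎

*Proof of Theorem C.* We use cohomological degrees. Take $d$ large and congruent to $k-n(g-1)$ mod $p$. In any fixed range of degrees, the weight $d$ part of (6) then computes $H^*(\mathrm{Map}_k;\mathbb F_p)$. The exponent of $\omega$ is determined by the weight, so $\Gamma[\omega]$ is omitted from Poincaré series.

Mod $p$, the algebra $\Gamma'$ is the tensor product of truncated polynomial algebras of height $p$, on generators that act by $U_{p^i}$ for $i\ge0$. Resolve $\mathbb F_p$ by the tensor product of their periodic resolutions. In the $i$th factor the differentials are alternately $U_{p^i}$ and $U_{p^i}^{p-1}$. The generators of that factor have series
$$\frac{1+q^{2np^i-1}z^{mp^i}}{1-q^{2np^{i+1}-2}z^{mp^{i+1}}},\tag{9}$$
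where $z$ records weight. At $z=1$ the product of these series is $(1+v)T(q)$.

If $p\mid m$, all differentials vanish. This proves (a).

Assume from now on that $p\nmid m$. By (5), $U_j$ vanishes in the following cases:

* $n\ge3$ and $j\ge2$;
* $n=2$ and $j\ge3$, while $U_2=36t^2\theta^{[2]}$;
* $n=1$ and $j\ge g+2$.

Under our hypotheses it follows that $U_j=0$ mod $p$ whenever $j\ge\max(2,p-1)$.

*Odd $p$.* Only the differential $U_1$ remains, because $U_1^{p-1}=(p-1)!\,U_{p-1}=0$. So the complex is
$$\operatorname{Cone}(U_1\colon K\to K)\otimes\mathcal T,\tag{10}$$
where $\mathcal T$ has zero differential, series $T(q)$, and weights divisible by $p$.

Put $Z=\ker\delta=\mathbb F_p\oplus B$. Then
$$H(K)=\big(Z\oplus tG\oplus\dots\oplus t^{n-1}G\oplus t^n(G/B)\big)\otimes\Gamma[\omega].$$
By exactness, $B$ has series $(G(q)-1)/(1+v)$. So $H(K)$ has series
$$(1+q^2+\dots+q^{2n})G(q)-(1+q)v\,\frac{G(q)-1}{1+v}.$$
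Let $\tau(q)$ be the series of ranks of $U_1$ on $H(K)$, graded by the degree of the source. The long exact sequence of the cone gives the formula of the theorem with
$$R=G(q)-1+\tau(q).\tag{11}$$

In case (b), $U_1$ acts on the summands of $H(K)$ as follows.

* On $B\subset Z$ it is a unit times $t^{n-1}\theta$, because $t^nB$ consists of boundaries.
* On $1\in Z$ it contributes one more to the rank, because $\theta\notin\theta B$.
* On the summand containing $t$ to the first power, it has the rank of $\theta$ on $G/B$.
* On the other summands it is zero.

The map $(\epsilon,\delta)$ is a $\theta$-linear isomorphism $G/B\cong\mathbb F_p\oplus B$, and $\delta$ lowers degree by $2n-1$. Lemma 6 now gives
$$\tau=1+(1+q^{2n+1})\sum r_{i,j}q^{i+2nj},$$
as required.

In case (c) we have $p\mid n$ or $g=0$, so $U_1=mt^n\omega$. On $H(K)$ it can be nonzero only on $1\in Z$. There its coefficient is $m(d+1-m)\equiv mk$. So $\tau=1$ if $p\nmid k$, and $\tau=0$ otherwise.

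*$p=2$ and $n$ even.* Only the factor $i=0$ of the resolution contributes a differential. It has generators $u_s$, for $s\ge0$, of degree $s(2n-1)$ and weight $ms$. The other factors have even weights and total series $(1-v^2)T(q)$. The differential is $t^nD$, where
$$D(yu_s)=\delta(y)u_s+\omega yu_{s-1}.$$
Here $D^2=0$, since $\omega^2=0$ mod $2$.

Split $G=\mathbb F_2\oplus\ker\epsilon$. On the second summand $D$ is acyclic, as one sees by filtering by $s$. Its ranks there are determined by the graded dimensions, so they equal those of $\delta$.

On the first summand, the coefficient of $t^nu_{s-1}$ in the differential of $u_s$ is $d+1-ms\equiv k+1-s$. The rank series is $v/(1-v^2)$ for odd $k$, and $v^2/(1-v^2)$ for even $k$. This gives (11) with $\tau=1$ and $\tau=v$ respectively. ∎

*Proof of Corollary D.* Take $n=1$. The decomposition (10) and the rank computation of case (b) hold in every weight, and the ranks do not depend on the exponent of $\omega$.

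For $p\ge g+3$ we have $r_{i,j}=b_{i,j}$ if $i<g$, and $r_{i,j}=b_{i+2,j}$ if $i\ge g$. So the bigraded series of the homology of the cone is independent of $p\ge g+3$. Fixing a weight and taking $p$ very large shows that this series is $P_{\mathbb Q}$. By (9), the bigraded series of $\mathcal T$ is the stated product.

The mod $p$ and rational Betti numbers therefore differ exactly when $d\ge2p$. ∎

## 6. Genus zero

We first state precisely what we use from [KS, Theorems 1.1, 1.3 and 1.5, Proposition 1.4, and §6]. The rings $\mathbb H$ are graded-commutative, and the holomorphic ring injects as a ring into the continuous one. Each has a finite multiplicative filtration, indexed by powers of $c$, with associated graded ring $E^\infty=Y\otimes S$.

The factor $Y$ is the homology of the algebra generated by $\iota,u,c$, with $c^{n+1}=0$ and differential determined by $d_{2n}\iota=muc^n$ and $d_{2n}u=d_{2n}c=0$. These generators have degrees $0,\,2n-1,\,-2$ and lie in components $1,1,0$. The class $u$ is polynomial if $p=2$ and exterior otherwise. The class $\iota$ is inverted in the continuous case.

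For odd $p$, the factor $S$ is free graded-commutative on classes $Q^iu$ and $\beta Q^iu$, for $i\ge1$. They have degrees $2np^i-1$ and $2np^i-2$ and lie in component $p^i$. For $p=2$, $S$ is polynomial on the $Q^iu$. For $p=0$ it is the ground field.

Lifting the generators of $S$ makes $\mathbb H$ an $S$-algebra. It is free as an $S$-module on any lifts of a basis of $Y$. So it suffices to determine the products of those lifts. We may work over the prime field.

### Characteristic two

If $n$ is odd, the only relation in $Y$ is $c^{n+1}=0$. It holds in $\mathbb H$ for degree reasons.

If $n$ is even, $Y$ is generated by $s=\iota^2$, $b=\iota c$, $u$ and $c$. Comparing monomial bases shows that a complete set of relations is
$$c^{n+1}=bc^n=uc^n=0,\qquad b^2=sc^2.$$
The first three hold for the lifts, since there is no filtration beyond that of $c^n$. The last holds because all of $E^\infty$ in degree $-4$ lies in the column of $c^2$.

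In the continuous case, lifts of units are units because the filtration is finite. We obtain an algebra map $E^\infty\to\mathbb H$ that is the identity on associated graded rings. It is therefore an isomorphism.

### Other characteristics

Now $Y$ has a basis of monomials $\iota^jc^a$ and $\iota^jc^au$. They have degree at most $2n-1$, and each is determined by its degree and component. For odd $p$, the ideal generated by the positive part of $S$ begins in degree
$$2np-2n-2\ge4n-2>2n-1.$$
So the monomials of $Y$ have unique homogeneous lifts. If one of two monomials has even degree, their product has degree at most $2n-1$, and the lifts multiply as in $Y$.

The odd monomials are of the form $c^ay_j$. So only the products $y_jy_l\in\mathbb H_{4n-2}$ remain. This group is zero if $p=0$ or $p\ge5$, which proves the conjecture in those characteristics.

Let $p=3$. By injectivity it suffices to compute $y_jy_l$ in the continuous ring. We need the following classical Massey product (compare [Ko]).

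**Lemma 7.** *In $H_*(\Omega^2\mathbb P^n;\mathbb F_3)$, the class $x=\iota^{j-1}u$ satisfies $\langle x,x,x\rangle=\pm\iota^{3j-3}\beta Qu$. There is no indeterminacy, and the sign is independent of $j$.*

*Proof.* There is no indeterminacy because the homology vanishes in degree $4n-1$.

As spaces, $\Omega\mathbb P^n\simeq S^1\times\Omega S^{2n+1}$. So the chain algebra of $\Omega^2\mathbb P^n$ is equivalent to $\mathbb F_3[\iota^{\pm1}]$ tensored with the Adams–Hilton model of the James construction on $S^{2n}$. That model is a tensor algebra on generators $x_i$ of degree $2ni-1$. Its differential has no linear part, and its quadratic part is dual to the product in a divided power algebra.

Thus $\partial x_2=\pm2x_1^2$, and the quadratic part of $\partial x_3$ vanishes mod $3$. Every boundary in degree $6n-2$ therefore has word length at least three. So $x_1x_2+x_2x_1$ is a nonzero class. It equals $\pm\iota^{-3}\beta Qu$, since the homology in that degree and component is one-dimensional. Our Massey product is $\pm\iota^{3j}$ times this class. ∎

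The evaluation fibration $\mathrm{Map}(S^2,\mathbb P^n)\to\mathbb P^n$ is the fibrewise loop space of the free loop fibration. Twisted Poincaré duality identifies its string ring spectrum with the $A_\infty$ ring of sections of its fibrewise suspension spectrum [CK, CJ]. The Serre filtration becomes the filtration by skeleta of the base.

Restrict sections to a base point and take $\mathbb F_3$-chains. This gives a dga map
$$\pi\colon\mathcal A\to\mathcal A_0\simeq C_*(\Omega^2\mathbb P^n;\mathbb F_3),\qquad H(\mathcal A)=\mathbb H,$$
which we may take to be surjective. The spectral sequence of the ideal $J=\ker\pi$ consists of the columns $c^a$ with $a\ge1$.

Put $e=l-j$. Choose a cycle $y$ representing $y_j$. Graded commutativity gives a chain $x$ of odd degree with $\partial x=y^2$. Choose a cycle $w\in J$ representing $\iota^{l-2j}c^n$. Then $yw$ represents $\iota^{e-1}uc^n$ in $H(J)$.

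The connecting map $H_0(\mathcal A_0)\to H_{-1}(J)$ sends $\iota^e$ to the class of
$$d_{2n}\iota^e=me\,\iota^{e-1}uc^n,$$
up to a conventional sign that we absorb into $w$. So there is a chain $z$ of degree zero such that $\pi z$ represents $\iota^e$ and $\partial z=me\,yw$. Put
$$y'=yz+me\,xw.$$
Then $\partial y'=-me\,y^2w+me\,y^2w=0$, and $\pi y'$ represents $\iota^{l-1}u$. Since $\pi_*$ is injective in degree $2n-1$, the cycle $y'$ represents $y_l$. Finally,
$$yy'-\partial(xz)=me\,(yx+xy)\,w.$$

The chain $yx+xy$ is a cycle, and its image under $\pi$ represents the Massey product of Lemma 7. The class of $w$ lies in the last column, so its product with any class depends only on the image of that class under $\pi_*$. Hence
$$y_jy_l=\pm me\,\iota^{3j-3}\beta Qu\cdot\iota^{l-2j}c^n=\pm m(l-j)\,\iota^{j+l-3}c^n\beta Qu.$$
This proves Theorem E(2).

If $3\mid m$, the extension vanishes and $\mathbb H\cong E^\infty$. If $3\nmid m$, then $y_1y_2=\pm c^n\beta Qu$. This is nonzero in both rings, since all boundaries of $d_{2n}$ are divisible by $u$. In $E^\infty$, however, any two elements of degree $2n-1$ have product zero. So the graded algebras are not isomorphic. This proves Theorem E(1).

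### Integral homology

Fix a component of degree $k\ge1$. Its group $H_{2n-1}$ is $\mathbb Z/mk$. Its rational Betti numbers are those of $\mathbb P^n\times S^{2n-1}$, except that they vanish in degrees $2n-1$ and $2n$ [KS, §§2 and 6].

The Bockstein $\beta$ preserves the Serre filtration and acts on $E^\infty$ through the fibre. It is a derivation that kills $\iota$ and $u$. It sends $Q^iu$ to the generator $\beta Q^iu$ for odd $p$, and to $(Q^{i-1}u)^2$ for $p=2$ [C]. For odd $p$ it follows that $H(E^\infty,\beta)=Y$.

For $p=2$ and odd $n$, $E^\infty$ is the sum of the complexes $\iota^jc^aS[u]$. Each has $\beta$-homology spanned by $\iota^jc^a$ and $\iota^jc^au$. For even $n$ there are two changes:

* The summands with $a=0$ and $j$ odd are absent.
* The summands with $a=n$ and $j$ even become $\iota^jc^nS$, with $\beta$-homology spanned by $\iota^jc^n$ and $\iota^jc^nQu$.

In component $k$, the class $\iota^{k-2}c^nQu$ thus appears exactly when $\iota^{k-1}u$, which has the same degree, is absent.

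In all cases, after undoing the shift by $2n$, the dimensions of $H(E^\infty,\beta)$ in component $k$ are at most the Betti numbers of $\mathbb P^n\times S^{2n-1}$. These dimensions bound the second page of the Bockstein spectral sequence. A summand $\mathbb Z/p^r$ of $H_i$ with $r\ge2$ contributes to that page in degrees $i$ and $i+1$, in addition to the rational classes. This is possible only for $i=2n-1$, which proves Theorem E(3). ∎
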